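\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}

\title{Stationary initial interfaces in nonlinear diffusion\\ and isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta\phi(u)$ in $\R^N$, $N\ge2$, starting from the characteristic function of a measurable set $\Omega$. We treat the porous medium and fast diffusion equations, $\phi(u)=u^m$ with $m>\max\{0,\frac{N-3}{N+1}\}$ and $m\ne1$, and uniformly parabolic equations with $\phi$ analytic and $\phi''\ne0$. Suppose that a relatively open piece of $\partial\Omega$ lies in a level set of $u$ at a sequence of times tending to zero. We prove that this piece is smooth and is locally a hyperplane, a sphere or a spherical cylinder. No regularity, compactness or completeness is assumed. For the heat equation the statement is false, as the helicoid and the Simons cone show. When the speed of propagation is infinite, we also list all the sets whose whole boundary is a stationary level surface.
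\end{abstract}

\section{Introduction}

Let $N\ge2$, let $\Omega\subset\R^N$ be measurable, and denote by $\X_\Omega$ its characteristic function. Since null sets play no role, $\partial\Omega$ stands for the closed set of those $x$ with $0<|\Omega\cap B_r(x)|<|B_r(x)|$ for all $r>0$. We study the bounded nonnegative solution $u=u_\Omega(x,t)$ of
\begin{equation}\label{cauchy}
\partial_tu=\Delta\phi(u)\ \mbox{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\X_\Omega,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(A)] $\phi$ is real analytic with $\phi'>0$ on $[0,1]$, $\phi(0)=0$, and $\phi''$ has no zero in $(0,1)$;
\item[(B)] $\phi(u)=u^m$ with $m>1$;
\item[(C)] $\phi(u)=u^m$ with $\max\{0,\frac{N-3}{N+1}\}<m<1$.
\end{itemize}
A set on which $u$ depends only on $t$ is called a stationary level surface. The question is when the initial interface $\partial\Omega$, or a part of it, can be one. By a \emph{model hypersurface} we mean a hyperplane or a congruent copy of $\mathbb S^l_R\times\R^{N-1-l}$, where $1\le l\le N-1$ and $\mathbb S^l_R$ is the $l$-sphere of radius $R$. Our main result is local and allows $\Omega$ to be arbitrary.

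\begin{theorem}\label{th:local}
Assume {\rm (A)}, {\rm (B)} or {\rm (C)}, and let $u$ solve \eqref{cauchy}. Let $G\subset\R^N$ be open with $\Gamma=\partial\Omega\cap G\ne\emptyset$. Suppose that there are times $t_n\to0^+$ and numbers $a_n$ such that
\begin{equation}\label{stationary}
u(x,t_n)=a_n\quad\mbox{for all }x\in\Gamma\mbox{ and all }n.
\end{equation}
Then, near each of its points, $\Gamma$ coincides with a single model hypersurface. These model hypersurfaces are congruent to one another, and each of them is entirely contained in $\partial\Omega$.
\end{theorem}

In cases (A) and (C) disturbances travel with infinite speed, and this determines the set $\Omega$ itself.

\begin{theorem}\label{th:global}
Assume {\rm (A)} or {\rm (C)}, let $\partial\Omega\ne\emptyset$, and let $T>0$. The solution of \eqref{cauchy} is constant on $\partial\Omega$ at each time $t\in(0,T)$ if and only if, up to a rigid motion and a null set, $\Omega$ or its complement is one of the following:
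\begin{itemize}
\item[\rm (i)] a half-space;
\item[\rm (ii)] $\{x_1^2+\dots+x_l^2<R^2\}$, where $1\le l\le N$ and $R>0$;
\item[\rm (iii)] $\bigcup_{i\in\mathbb Z}\{|x_1-iL|<R\}$, where $0<2R<L$.
\end{itemize}
\end{theorem}

For the heat equation the question goes back to Cimmino's problem on surfaces that bisect the balls centered on them. Nitsche \cite{N} showed that in $\R^3$ these are the plane and the helicoid. The link with stationary level surfaces is due to Magnanini, Prajapat and Sakaguchi \cite{MPS}; further three-dimensional classifications are in \cite{MPeS,BS}. Singular examples exist as well, such as $\{x_1x_2>0\}$ and $\{|x'|>|x''|\}\subset\R^l\times\R^l$. For these sets, as for a side of the helicoid, every boundary point is fixed by an isometry that exchanges $\Omega$ with its complement. Hence $u=\frac12$ on $\partial\Omega$ whenever $\phi(1-u)=\phi(1)-\phi(u)$, so Theorem \ref{th:local} needs some hypothesis that breaks this symmetry. For linear two-phase conductors, a similar effect of asymmetry between the two sides was found in \cite{CSU}.

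The closest earlier work on \eqref{cauchy} is that of Sakaguchi \cite{S26}. He considers uniformly parabolic $\phi\in C^3$ with $\phi''$ and $\phi'''$ small. Extending a formula of Evans \cite{E}, he shows that a stationary $C^2$ component of $\partial\Omega$ has constant mean curvature. He then characterizes the sphere when there is a bounded component, and the hyperplane among entire graphs when $N\le8$ or the gradient is bounded. His class of nonlinearities contains the heat equation, so it is not included in ours. For our class, Theorem \ref{th:local} yields the constancy of all the principal curvatures, in every dimension. It needs no smallness, no smoothness of $\partial\Omega$ and no global assumption, and it covers degenerate and singular equations.

The range in (C) is all of $(0,1)$ when $N\le3$. For $N\ge3$ it contains both the critical exponent $\frac{N-2}N$ and the Yamabe exponent $\frac{N-2}{N+2}$. We do not know whether the theorems hold for $N\ge4$ and $m\le\frac{N-3}{N+1}$.

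The proof has three parts. First we show that the sum $H_k$ of the $k$-th powers of the principal curvatures enters the value of $u$ on the interface at order $t^{k/2}$, with an explicit coefficient $c_k$. Reading off these sums one after another follows Savo's treatment \cite{Sv} of constant heat flow in the linear case. Here the expansion comes from a weighted $L^1$ estimate, which uses no regularity of the free boundary in case (B) and tolerates the algebraic tails in case (C). Secondly, while $c_k=0$ for the heat equation when $k$ is even, a comparison of the two sides of the interface gives $c_k\ne0$ for all $k$ when $\phi'$ is strictly monotone. Thirdly, singular points are removed by showing that stationary sheets cannot cross.

Section \ref{s:pre} collects known facts and proves the tail estimates. Section \ref{s:ode} studies the coefficients $c_k$, and Section \ref{s:asy} proves the asymptotic formula. Crossings are excluded in Section \ref{s:cross}. Both theorems are proved in Section \ref{s:proofs}.

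\section{Preliminaries: similarity solution, regularized problems and tail estimates}\label{s:pre}

We use the following standard facts; see \cite{DK,DGV,HP,LSU,Sk,V}. For initial data with values in $[0,1]$, the Cauchy problem has a unique bounded nonnegative solution, and the comparison principle holds. Solutions with values in $[0,1]$ are locally equicontinuous for $t>0$, also in the presence of a term $b\cdot\nabla\phi(u)$ with $b$ bounded. Hence convergence of the data in $L^1_{loc}$ implies locally uniform convergence of the solutions for $t>0$. Where a solution is positive, it is smooth and real analytic in $x$ \cite{F}. In case (B), positivity at a point persists in time. In cases (A) and (C), a nontrivial solution is positive everywhere for small $t>0$.

By scaling, if $r^{-1}(\Omega-x_0)\to\Omega_0$ in $L^1_{loc}$ as $r\to0^+$, then
\begin{equation}\label{blowup}
u_\Omega(x_0+\sqrt t\,y,t)\to u_{\Omega_0}(y,1)\quad\mbox{as }t\to0^+,\mbox{ locally uniformly in }y.
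\end{equation}

The one-dimensional solution with datum $\X_{(-\infty,0)}$ has the form $f(s/\sqrt t)$, where $f$ is continuous and nonincreasing, $f(-\infty)=1$ and $f(\infty)=0$. On $I=\{f>0\}=(-\infty,\xi_*)$, where $\xi_*\le\infty$, set
$$
D=\phi'(f),\qquad \rho=-f',\qquad F=-\phi(f)'=D\rho .
$$
The equation for $f$ reads $F'=-\frac12\xi\rho$, and it holds on all of $\R$ in the sense of measures. So $F$ is a continuous, nonnegative, integrable function on $\R$, nondecreasing for $\xi<0$ and nonincreasing for $\xi>0$. It follows that $F(0)>0$, that $0\in I$, that $F\to0$ at both ends of $I$, and that
\begin{equation}\label{F}
F(\xi)=F(0)\exp\Big(-\int_0^\xi\frac{s\,ds}{2D(s)}\Big)>0\quad\mbox{in }I.
\end{equation}
In particular $\rho>0$ in $I$, $\int_I\rho=1$, and $a_*:=f(0)\in(0,1)$.

For $0<\eta<\frac12$, let $u^\eta$ be the solution with datum $\eta+(1-\eta)\X_\Omega$. Given $h\in C_0^\infty(\R)$, let $U^\eta(s,t)$ be the bounded solution of
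$$
\partial_tU=\partial_s^2\phi(U)+h(s)\,\partial_s\phi(U),\qquad U(\cdot,0)=\eta+(1-\eta)\X_{(-\infty,0)} .
$$
These problems are uniformly parabolic. Their solutions are smooth for $t>0$ and nondecreasing in $\eta$, and $U^\eta$ is nonincreasing in $s$. Put
$$
A_h(t)=\lim_{\eta\to0^+}U^\eta(0,t).
$$
Parabolic scaling by a factor $\tau$ replaces $h$ with $\tau h(\tau\,\cdot)$. Therefore equicontinuity, uniqueness and interior estimates give
\begin{equation}\label{conv}
f_{t,\eta}(\xi):=U^\eta(\sqrt t\,\xi,t)\to f(\xi)\quad\mbox{in }C^\infty_{loc}(I)\mbox{ as }(t,\eta)\to(0,0).
\end{equation}

Call $x_0\in\partial\Omega$ \emph{regular} if $\partial\Omega$ is a smooth hypersurface near $x_0$. Then $\Omega$ lies locally on one side of it, and $d$ denotes the signed distance to $\partial\Omega$, positive outside $\Omega$. Profiles composed with $d$ were used as barriers for \eqref{cauchy} in \cite{MS}. For fast diffusion, the control of the tail by functions of the form $t^{1/(1-m)}w(x)$, with the sharp constant, is taken from \cite{S14}. We need a version that is uniform in $\eta$ and allows a drift.

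\begin{lemma}\label{l:tail}
Let $x_0$ be regular and write $\xi=d(x)/\sqrt t$. Let $\beta>0$ be arbitrary in cases {\rm (A)} and {\rm (B)}, and let $\beta=\frac{2m}{1-m}$ in case {\rm (C)}. Let $\gamma>\frac1{2(\beta+1)}$. There are $C$ and $M\ge1$ such that, for $x$ near $x_0$, small $t$ and all $\eta$,
\begin{align}
|\phi(u^\eta(x,t))-\phi(u^\eta(x,0))|&\le C(1+|\xi|)^{-\beta},\label{tail}\\
\phi'(u^\eta(x,t))&\le\gamma(M+\xi^2).\label{diffusivity}
\end{align}
The same holds for $U^\eta(s,t)$, with $\xi=s/\sqrt t$ and $|s|$ small.
\end{lemma}

\begin{proof}
Let $v=\phi(u^\eta)$ and $\mathcal L=\Delta$, or else $v=\phi(U^\eta)$ and $\mathcal L=\partial_s^2+h\partial_s$. The datum is constant on the ball of radius $|d(x)|$ about $x$. We rescale this ball to $B_1(0)$, which keeps the drift bounded. For \eqref{tail} we must show that $|v(0,t_0)-v(0,0)|\le Ct_0^{\beta/2}$ for small $t_0$.

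If $\phi'$ is bounded on the range of the solution, we regard $\partial_tv=\phi'\,\mathcal Lv$ as a linear equation. Its supersolution
$$
\phi(1)\sum_{i,\pm}\exp\big(t_0^{-1/2}(\pm x_i-N^{-1/2})+Ct/t_0\big)
$$
gives the bound $Ce^{-c/\sqrt{t_0}}$. This settles (A) and (B), where \eqref{diffusivity} is trivial.

Consider (C), so that $\partial_tv^{1/m}=\mathcal Lv$ and $\beta/m=\beta+2$. Suppose the datum is $1$. For $C$ large, $(1-Ct)(1-|x|^2)^2$ is a subsolution while $Ct\le\frac12$, because $\mathcal L(1-|x|^2)^2\ge0$ near $\partial B_1$. So $v$ is bounded below in $B_{1/2}$ for a short time, and the preceding argument applies there. If the datum is $\eta$, then $\eta^m+Ct^{\beta/2}(1-|x|^2)^{-\beta}$ is a supersolution for $C$ large. This proves \eqref{tail}.

For \eqref{diffusivity}, let $B_R(z)\subset\Omega$ be a ball of fixed radius touching $\partial\Omega$ at the point nearest to $x$. Comparison with $u_{B_R(z)}$ and \eqref{blowup} give $u^\eta\ge a_*/2$ on $\overline{B_R(z)}$ for small $t$. Likewise $U^\eta\ge a_*/2$ for $s\le0$, by \eqref{conv}. So only $\xi>0$ matters. On functions of $s=|x-z|-R\ge0$ (or of $s\ge0$, for $U^\eta$) we have $\mathcal L=\partial_s^2+b(s)\partial_s$ with $|b|\le K$ for a fixed $K$. Fix a small $L>0$, put $s_0=M_0\sqrt{t_0}$, and set
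$$
\underline v=At^{\beta/2}\big((s+s_0)^{-\beta}-L^{-\beta}\big),\qquad A^{2/\beta}=2m(\beta+1-KL).
$$
For $0<s<L-s_0$,
$$
\partial_t\underline v^{1/m}\le\frac{A^{1/m}}{1-m}\,t^{\beta/2}(s+s_0)^{-\beta-2}
=A\beta(\beta+1-KL)\,t^{\beta/2}(s+s_0)^{-\beta-2}\le\mathcal L\underline v .
$$
If $AM_0^{-\beta}\le\phi(a_*/2)$, then $\underline v\le v$ on the parabolic boundary for $t\le t_0$, hence also inside. Since $\phi'=mv^{-2/\beta}$, at time $t_0$ we get
$$
\phi'\le\frac{(\xi+M_0)^2}{2(\beta+1-KL)}\Big(1-\Big(\frac{s+s_0}L\Big)^\beta\Big)^{-2/\beta}.
$$
We obtain \eqref{diffusivity} by taking $L$ small, then $s$ and $t_0$ small, and finally $M$ large.
\end{proof}

In the rest of this section and in the next two, fix an integer $k$ with $1\le k\le N-1$, and put $\lambda=\frac{k+1}2$. We choose $\beta,\gamma,M$ as in Lemma \ref{l:tail}, and $q\ge0$, so that
\begin{equation}\label{exponents}
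\frac q2+\gamma q(q+1)<\lambda\qquad\mbox{and}\qquad\beta+q>k-1 .
\end{equation}
In cases (A) and (B), take $q=0$, $\beta=k+1$ and $\gamma=1$. In case (C), the condition $m>\frac{N-3}{N+1}$ means exactly $N-1<2\beta+2$. Thus $q_0=\max\{0,k-1-\beta\}$ is less than $\beta+1$, which implies
$$
q_0+\frac{q_0(q_0+1)}{\beta+1}<k+1 .
$$
So \eqref{exponents} holds with $q$ slightly above $q_0$ and $\gamma$ slightly above $\frac1{2(\beta+1)}$. The lower bound on $m$ is used only here.

The weight $\omega(\xi)=(M+\xi^2)^{-q/2}\le1$ satisfies
\begin{equation}\label{weight}
-\xi\omega'\le q\omega,\qquad|\omega'|\le\frac{q\,\omega}{\sqrt{M+\xi^2}},\qquad\omega''\le\frac{q(q+1)\,\omega}{M+\xi^2}.
\end{equation}
Lemma \ref{l:tail} and \eqref{conv} give $D\le\gamma(M+\xi^2)$ and $\int_{|\xi|>R}F\le CR^{-\beta}$. Summing over dyadic intervals and using \eqref{exponents}, we find that $\int_I\omega|\xi|^{k-1}F<\infty$.

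\section{The linearized operator and the coefficients $c_k$}\label{s:ode}

A displacement of the profile $f(s/\sqrt t)$ by $t^\lambda Y(s/\sqrt t)$ will be governed by the operator
$$
\mathcal AY=\lambda\rho Y-(FY')'=\rho\Big(\lambda Y+\frac12\xi Y'-DY''\Big)\quad\mbox{on }I.
$$
It obeys the following maximum principle on $I_+=(0,\xi_*)$, and likewise on $I_-=(-\infty,0)$:
\begin{equation}\label{mp}
\mathcal AZ\le0\mbox{ in }I_+,\quad Z(0)\le0,\quad\lim_{\xi\to\xi_*}FZ'=0\qquad\Longrightarrow\qquad Z\le0\mbox{ in }I_+ .
\end{equation}
Indeed, otherwise $Z>0$ and $Z'>0$ at some point. Since $(FZ')'\ge\lambda\rho Z$, the positive quantity $FZ'$ increases from that point on, which is impossible.

For $R\in I_+$, the solution of $\mathcal Ag_R=0$ on $[0,R]$ with $g_R(0)=1$ and $g_R'(R)=0$ satisfies $0<g_R\le1$ and $Fg_R'(\xi)=-\lambda\int_\xi^R\rho g_R$. Let $R\to\xi_*$ along a subsequence, and do the same on $I_-$. This gives a continuous function $g$ on $I$ with $g(0)=1$, $0<g\le1$ and
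\begin{equation}\label{g}
Fg'(\xi)=-\lambda\int_\xi^{\xi_*}\rho g\ \mbox{ in }I_+,\qquad Fg'(\xi)=\lambda\int_{-\infty}^\xi\rho g\ \mbox{ in }I_- .
\end{equation}
By \eqref{exponents} and \eqref{weight} we have $\mathcal A\omega\ge0$, so \eqref{mp} yields $g\le M^{q/2}\omega$. Hence we may define
$$
c_k=\frac{\rho(0)}{\lambda\int_I\rho g}\int_I\xi^{k-1}F g\,d\xi .
$$

\begin{proposition}\label{p:ck}
The coefficient $c_k$ is not zero.
\end{proposition}

\begin{proof}
This is clear for odd $k$, so let $k$ be even. We first show that $g''>0$ in $I_+$ and in $I_-$. In $I_+$, the function $E=F(\lambda g+\frac12\xi g')=FDg''$ satisfies
$$
E'=\Big(\lambda+\frac12\Big)Fg'<0 .
$$
By \eqref{g}, $|\xi Fg'|\le\lambda\int_\xi^{\xi_*}s\rho(s)\,ds=2\lambda F$, so $E\to0$ as $\xi\to\xi_*$. Thus $E>0$ in $I_+$. The argument in $I_-$ is symmetric.

For $\xi>0$, write $\check D(\xi)=D(-\xi)$, and define $\check F$ and $\check g$ in the same way. Suppose that $\phi''>0$. As $f$ is strictly decreasing, $D<\check D$ in $I_+$, and \eqref{F} gives $F<\check F$ there. Since $\check D\check g''=\lambda\check g+\frac12\xi\check g'$, we have
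$$
\mathcal A\check g=\rho(\check D-D)\check g''\ge0\quad\mbox{in }I_+ .
$$
The function $\check g$ is convex and decreasing, so $\check g'$ is bounded and $F\check g'\to0$ at $\xi_*$. By \eqref{mp}, $g\le\check g$ in $I_+$. Therefore
$$
\int_I\xi^{k-1}Fg\,d\xi\le\int_0^{\xi_*}\xi^{k-1}\big(Fg-\check F\check g\big)\,d\xi<0 .
$$
If $\phi''<0$, then $D\ge D(0)$ in $I_+$, and \eqref{F} forces $\xi_*=\infty$. The same argument with the two sides exchanged gives $c_k>0$.
\end{proof}

Let $\mathcal C$ be the space of smooth functions $Y$ on $\R$ such that $Y'$ has compact support in $I$. Integration by parts and \eqref{g} give
\begin{equation}\label{green}
\int_Ig\,\mathcal AY=\lambda Y(0)\int_I\rho g\quad\mbox{for }Y\in\mathcal C .
\end{equation}
Fix $\mu>0$ with $2\mu\in I$.

\begin{lemma}\label{l:Y}
For $\theta\in\R$ and $\e>0$ there is $Y\in\mathcal C$ such that $e=\mathcal AY+\theta\xi^{k-1}F$ vanishes on $[-\mu,\mu]$ and satisfies $\int_I\omega|e|\le\e$. Moreover $|\rho(0)Y(0)+\theta c_k|\le C\e$, with $C$ independent of $\e$.
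\end{lemma}

\begin{proof}
We claim that $\mathcal A\mathcal C$ is dense in $L^1(I,\omega\,d\xi)$. Let $|Z|\le\omega$ and $\int_IZ\mathcal AY=0$ for all $Y\in\mathcal C$. Then $Z$ is smooth and $(FZ')'=\lambda\rho Z\in L^1(I)$, so $FZ'$ has limits at both ends of $I$. These limits vanish, since the values of $Y$ near the two ends are arbitrary. Hence $\int_I(FZ'^2+\lambda\rho Z^2)=0$ and $Z=0$. The claim follows from the Hahn--Banach theorem.

So we can make $\int_I\omega|e|$ as small as we like. Let $Y_1$ solve $\mathcal AY_1=e$ with $Y_1(0)=Y_1'(0)=0$. Its $C^1$ norm on $[-2\mu,2\mu]$ is at most $C\int_I\omega|e|$. Replace $Y$ with $Y-\chi Y_1$, where $\chi\in C_0^\infty(-2\mu,2\mu)$ equals $1$ on $[-\mu,\mu]$. This removes the error on $[-\mu,\mu]$ and increases $\int_I\omega|e|$ by at most a fixed factor. The last assertion follows from \eqref{green} and $g\le M^{q/2}\omega$.
\end{proof}

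\section{Short time asymptotics and power sums of the principal curvatures}\label{s:asy}

At a regular point, let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures of $\partial\Omega$, positive when $\Omega$ is a ball, and put $H_j=\sum_i\kappa_i^j$.

\begin{proposition}\label{p:asy}
Assume \eqref{stationary}, and let $x_0\in\Gamma$ be regular. Suppose that $H_1,\dots,H_{k-1}$ are constant near $x_0$, and let $h\in C_0^\infty(\R)$ satisfy $h(s)=\sum_{j=1}^{k-1}H_j(-s)^{j-1}$ for $|s|\le1$. Then
$$
\lim_{n\to\infty}t_n^{-k/2}\big(a_n-A_h(t_n)\big)=(-1)^kc_kH_k(x_0).
$$
\end{proposition}

\begin{proof}
Write $\tau=\sqrt t$ and $\xi=d/\tau$. Near $x_0$,
$$
\Delta d=\sum_i\frac{\kappa_i}{1+\kappa_id}=h(d)+d^{k-1}\Theta(x),
$$
where $\Theta$ is continuous and $\theta:=\Theta(x_0)=(-1)^{k-1}H_k(x_0)$. Given $\e\in(0,1)$, take $Y$ from Lemma \ref{l:Y}. Set
$$
\Gamma_r=\Gamma\cap B_r(x_0),\qquad\mathcal N=\{y+s\nabla d(y):y\in\Gamma_r,\ |s|<r\}.
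$$
Here $r=r(\e)$ is so small that $|\Theta-\theta|\le\e$ in $\mathcal N$, that the Jacobian of the coordinates $(y,s)$ lies in $[\frac12,2]$, and that Lemma \ref{l:tail} applies in $\mathcal N$ and for $|s|\le2r$. Below, $t$ and $\eta$ are small depending on $\e$, and $o(1)$ refers to $(t,\eta)\to(0,0)$. The constants $C$ and $C_\e$ do not depend on $t$ or $\eta$, and $C$ does not depend on $\e$.

\medskip\noindent
\emph{Step 1: an approximate solution.} In $\mathcal N$, define
$$
w(x,t)=U^\eta(\sigma,t)=f_{t,\eta}\big(\xi-\tau^kY(\xi)\big),\qquad\sigma=d-\tau^{k+1}Y(\xi),
$$
and $\mathcal R=\partial_tw-\Delta\phi(w)$. The equation for $U^\eta$ gives
$$
\mathcal R=\partial_sU^\eta\,\partial_t\sigma+\partial_s^2\phi(U^\eta)\,(1-|\nabla\sigma|^2)+\partial_s\phi(U^\eta)\,(h(\sigma)-\Delta\sigma).
$$
Here
$$
\partial_t\sigma=-\tau^{k-1}\Big(\lambda Y-\frac12\xi Y'\Big),\qquad|\nabla\sigma|=1-\tau^kY',\qquad\Delta\sigma=(1-\tau^kY')\Delta d-\tau^{k-1}Y''.
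$$
Let $\tilde\rho,\tilde F,\tilde S$ be the values of $-f_{t,\eta}'$, $-\phi(f_{t,\eta})'$, $\phi(f_{t,\eta})''$ at $\xi-\tau^kY(\xi)$. Then
\begin{equation}\label{residual}
\tau^{2-k}\mathcal R=\tilde\rho\Big(\lambda Y-\frac12\xi Y'\Big)+\tilde S\big(2Y'-\tau^kY'^2\big)+\tilde F\big(\xi^{k-1}\Theta-Y''+O(\tau)\big),
\end{equation}
with $|O(\tau)|\le C_\e\tau$. On a compact interval $K\subset I$, \eqref{conv} shows that $(\tilde\rho,\tilde F,\tilde S)\to(\rho,F,\frac12\xi\rho)$. So for $\xi\in K$ the right-hand side of \eqref{residual} equals
$$
e+(\Theta-\theta)\xi^{k-1}F+o(1).
$$

Let $K$ contain the support of $Y'$. Outside $K$, the right-hand side of \eqref{residual} is bounded in absolute value by $C_\e\tilde\rho+C(1+|\xi|^{k-1})\tilde F$. As $f_{t,\eta}$ is monotone with values in $[0,1]$, we get from \eqref{conv}, and from \eqref{tail} on dyadic intervals,
$$
\int_{\R\setminus K}(\tilde\rho+\tilde F)\,d\xi\le\int_{I\setminus K}(\rho+F)\,d\xi+o(1),\qquad
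\int_{R<|\xi|<r/\tau}\omega|\xi|^{k-1}\tilde F\,d\xi\le CR^{k-1-q-\beta}
$$
for $R\ge2$. Choosing first $R$ and then $K$ large, we conclude that
\begin{equation}\label{small}
\int_{\mathcal N}|\mathcal R|\,\omega(\xi)\,dx\le C\e\,r^{N-1}\tau^{k-1},\qquad\mbox{and}\qquad|\mathcal R|\le C\e\,\tau^{k-2}\ \mbox{ where }|\xi|\le\mu .
\end{equation}

\medskip\noindent
\emph{Step 2: a weighted $L^1$ estimate.} Put $z=\phi(u^\eta)-\phi(w)$. Since $\phi'$ is monotone, Lemma \ref{l:tail} gives
\begin{equation}\label{z}
|z|\le C(1+|\xi|)^{-\beta},\qquad|z|\le(\gamma+o(1))(M+\xi^2)\,|u^\eta-w| .
\end{equation}
Take cutoff functions $\psi\in C_0^\infty(\Gamma_r)$ and $\vartheta\in C_0^\infty(-r,r)$ with values in $[0,1]$, equal to $1$ on $\Gamma_{r/2}$ and on $[-\frac r2,\frac r2]$ respectively. Extend $\psi$ as a constant along normals, so that $\nabla\psi\cdot\nabla d=0$. Fix an integer $\ell\ge2+\max\{\beta+q,k+1\}$ and set
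$$
\zeta=\psi^\ell\,\vartheta(d)\,\omega(\xi),\qquad J(t)=\int_{\mathcal N}|u^\eta-w|\,\zeta\,dx,\qquad\Lambda=(Mt+d^2)^{1/2}.
$$
Kato's inequality $\partial_t|u^\eta-w|\le\Delta|z|+|\mathcal R|$, used with a test function as in \cite{HP}, yields
$$
J'\le\int_{\mathcal N}\big(|u^\eta-w|\,\partial_t\zeta+|z|\,\Delta\zeta+|\mathcal R|\,\zeta\big)\,dx .
$$
By \eqref{exponents} we can fix $\delta>0$, independent of $\e$, such that $p:=\frac q2+\gamma(q(q+1)+2\delta)<\lambda$. If $r$ and $t$ are small, then
\begin{equation}\label{zeta}
\partial_t\zeta\le\frac q{2t}\,\zeta,\qquad\Delta\zeta\le\big(q(q+1)+\delta\big)\Lambda^{-2}\zeta+C_\e\Lambda^{\ell-2}\omega .
\end{equation}
This follows from \eqref{weight} and three observations. The term containing $\omega'\Delta d$ is at most $Cq\Lambda^{-1}\zeta\le\frac\delta2\Lambda^{-2}\zeta$. The derivatives of $\vartheta$ are supported where $\Lambda\ge r/2$. Finally, Young's inequality gives
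$$
\Delta\psi^\ell\le C_\e\psi^{\ell-2}\le\frac\delta2\Lambda^{-2}\psi^\ell+C_\e\Lambda^{\ell-2}.
$$
We multiply the first term in the bound for $\Delta\zeta$ by the second estimate in \eqref{z}, noting that $M+\xi^2=\Lambda^2/t$. For the other term we use $|z|\,\omega\le C(\tau/\Lambda)^{\beta+q}$. Together with \eqref{small}, this gives
\begin{equation}\label{gronwall}
J'\le\frac ptJ+C\e\,r^{N-1}\tau^{k-1}+C_\e\tau^{\beta+q}.
\end{equation}

To integrate \eqref{gronwall} we need $t^{-p}J(t)\to0$ as $t\to0^+$, for each fixed small $\eta$. In this paragraph constants may depend on $\eta$ and $\e$. On $[\eta,1]$ the function $\phi'$ lies between positive constants, so the proof of Lemma \ref{l:tail} gives \eqref{tail} with exponent $k+1$. In particular $|u^\eta-w|+|z|=O((1+|\xi|)^{-k-1})$. Let $J_0\ge J$ be defined as $J$, but with $q=0$. Then $J_0=O(\tau)$. When $q=0$, \eqref{zeta} holds for every $\delta>0$ without shrinking $r$. The computation above, with $q=0$, $\beta=k+1$ and $\delta$ small, therefore gives $J_0'\le\frac1{4t}J_0+O(\tau^{k-1})$. Since $t^{-1/4}J_0\to0$, it follows that $J\le J_0=O(t^\lambda)$, which suffices.

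As $p<\lambda$ and $\beta+q>k-1$, integration of \eqref{gronwall} now gives, for small $t$ and $\eta$,
\begin{equation}\label{L1}
J(t)\le C\e\,r^{N-1}\tau^{k+1}.
\end{equation}

\medskip\noindent
\emph{Step 3: a pointwise estimate.} For small $t$ there are at least $C^{-1}(r/\tau)^{N-1}$ disjoint balls $B_{\mu\tau/2}(y)$ with $y\in\Gamma_{r/4}$. On these balls, at times in $[t/2,t]$, we have $|\xi|\le\mu$ and $\zeta\ge\omega(\mu)$. By \eqref{L1}, one of them satisfies
$$
\int_{t/2}^t\int_{B_{\mu\tau/2}(y)}|u^\eta-w|\le C\e\,\tau^{N+k+2}.
$$
Set $W(x',t')=\tau^{-k}(u^\eta-w)(y+\tau x',t\,t')$ on $B_{\mu/2}(0)\times[\frac12,1]$. Its $L^1$ norm is at most $C\e$, and by \eqref{small}
$$
|\partial_{t'}W-\Delta(\alpha W)|\le C\e,\qquad\alpha=\int_0^1\phi'\big(su^\eta+(1-s)w\big)\,ds .
$$
Where $|\xi|\le2\mu$, both $w$ and $u^\eta$ are at least $f(2\mu)/2$. For $w$ this follows from \eqref{conv}, and for $u^\eta$ from \eqref{blowup} and comparison with an interior ball. By \eqref{conv} and interior gradient estimates, $\alpha$, $1/\alpha$ and $\nabla_{x'}\alpha$ are bounded independently of $\e$. The local boundedness estimate for linear parabolic equations \cite{LSU} then gives $|W(0,1)|\le C\e$, that is,
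$$
|u^\eta(y,t)-w(y,t)|\le C\e\,\tau^k .
$$
By \eqref{conv},
$$
w(y,t)=f_{t,\eta}\big(-\tau^kY(0)\big)=U^\eta(0,t)+\tau^k\big(\rho(0)Y(0)+o(1)\big).
$$
Take $t=t_n$ and let $\eta\to0$. The point $y$ may depend on $\eta$, but $u^\eta(\cdot,t_n)\to a_n$ uniformly on $\Gamma_r$. With Lemma \ref{l:Y} we obtain
$$
\limsup_{n\to\infty}\big|t_n^{-k/2}\big(a_n-A_h(t_n)\big)+\theta c_k\big|\le C\e .
$$
Since $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{Nonexistence of crossing stationary lines}\label{s:cross}

\begin{proposition}\label{p:cross}
Let $j\ge2$ distinct lines through the origin divide $\R^2$ into $2j$ sectors, and let $\Omega_0$ be a union of some of them. Then $\Psi=u_{\Omega_0}(\cdot,1)$ cannot be identically equal to $a_*$ on all these lines.
\end{proposition}

\begin{proof}
Suppose that it is. By uniqueness $u_{\Omega_0}$ is self-similar, so
\begin{equation}\label{selfsimilar}
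\Delta\phi(\Psi)+\frac12\,y\cdot\nabla\Psi=0 .
\end{equation}
If $|y_i|\to\infty$, a subsequence of $\Omega_0-y_i$ converges to a half-plane, to $\R^2$ or to the empty set. Hence $\liminf\Psi\ge a_*$ at infinity within a sector of $\Omega_0$, and $\limsup\Psi\le a_*$ at infinity within any other sector. Also $\Psi>0$ in the sectors of $\Omega_0$, by the positivity properties recalled in Section \ref{s:pre}. The strong maximum principle applies to \eqref{selfsimilar} wherever $\Psi>0$. It shows that $V=\phi(\Psi)-\phi(a_*)$ does not change sign in any sector.

Near the origin $V$ is analytic. It does not vanish identically there, since analytic continuation would then give $\Psi\equiv a_*$. By \eqref{selfsimilar}, the lowest order term $P$ of its Taylor series is a harmonic form. This form vanishes on the given lines and does not change sign between them. So $P$ has degree $j$, its zero set consists exactly of these lines, and they meet at equal angles.

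The reflections in the lines generate a group $\mathcal G$ of order $2j$ which permutes them. The function $W=\sum_{S\in\mathcal G}V\circ S$ vanishes on each line and is even across it. Write $\Psi=a_*+b_1V+b_2V^2+\cdots$, where $b_2\ne0$ because $\phi''(a_*)\ne0$. Summing \eqref{selfsimilar} over $\mathcal G$ and using $P\circ S=\pm P$, we get
$$
\Delta W+\frac{b_1}2\,y\cdot\nabla W=-2j^2b_2P^2+O(|y|^{2j+1}).
$$
Thus $W\not\equiv0$, its lowest order term $W_0$ has degree at most $2j+2$, and $\Delta W_0$ is a constant multiple of $P^2$, possibly zero.

Choose coordinates in which one of the lines is $\{y_2=0\}$. Then $W_0$ is even in $y_2$, and both $W_0$ and $\Delta W_0$ vanish for $y_2=0$. So $y_2^4$ divides $W_0$. As this holds for every line, $4j\le2j+2$, which contradicts $j\ge2$.
\end{proof}

\section{Proofs of Theorems \ref{th:local} and \ref{th:global}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:local}]
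\emph{Step 1: $a_n\to a_*$.} Take $x_0\in\Gamma$ and $B_{2r}(x_0)\subset G$, and let $x\in B_r(x_0)$ be a density point of $\Omega$. If $x\in\Gamma$, then $a_n\to1$ by \eqref{blowup}. Otherwise, the largest open ball about $x$ that misses $\partial\Omega$ lies in $\Omega$ up to a null set, and it touches $\Gamma$. Comparison with this ball and \eqref{blowup} give $\liminf a_n\ge a_*$. So this inequality holds in both cases. A density point of $\R^N\setminus\Omega$ gives $\limsup a_n\le a_*$ in the same way.

From now on $n$ is so large that $a_n>0$ and $u(\cdot,t_n)$ is not constant. Since $u(\cdot,t_n)$ is continuous, and analytic where it is positive, we have a continuation principle: if $u(\cdot,t_n)=a_n$ on a nonempty open subset of a connected analytic submanifold of $\R^N$, then the same holds on the whole submanifold.

\medskip\noindent
\emph{Step 2: the regular part.} Fix such an $n$. The set $Z=\{x\in G:u(x,t_n)=a_n\}$ contains $\Gamma$ and is an analytic set without interior. By the stratification of analytic sets \cite{BM}, $Z=Z'\cup Z''$, where $Z''$ is closed in $G$ with $\mathcal H^{N-1}(Z'')=0$, and $Z'=Z\setminus Z''$ is an analytic hypersurface whose components form a locally finite family in $G$.

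Near a point of $Z'$, the function $\X_\Omega$ is a.e.\ constant on each side of $Z'$. So $\Gamma'=\Gamma\cap Z'$ is a union of components of $Z'$ and consists of regular points. It is dense in $\Gamma$, because $Z''$ disconnects no ball.

Let $k\le N-1$, and suppose that each of $H_1,\dots,H_{k-1}$ takes a single value on $\Gamma'$. Then Proposition \ref{p:asy} applies at every $x_0\in\Gamma'$ with the same $h$, and the limit in it does not depend on $x_0$. By Proposition \ref{p:ck}, $H_k$ takes a single value on $\Gamma'$. By induction and Newton's identities, the principal curvatures are the same at all points of $\Gamma'$.

By the theorem of Levi-Civita and Segre (see \cite{CR}), a connected hypersurface of $\R^N$ with constant principal curvatures is an open part of a model hypersurface. So the components of $\Gamma'$ lie in mutually congruent model hypersurfaces $\Sigma_i$. By the continuation principle, $u(\cdot,t_n)=a_n$ on the whole of $\Sigma_i$ for all large $n$. At a point outside $\partial\Omega$, $u$ tends to $0$ or $1$ as $t\to0^+$. Step 1 therefore gives $\Sigma_i\subset\partial\Omega$.

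Consequently, each $x_0\in\Gamma$ has a neighborhood $\mathcal O\subset G$ in which $\Gamma=\Sigma_1\cup\dots\cup\Sigma_j$, where the $\Sigma_i$ are distinct and pass through $x_0$. It remains to show that $j=1$.

\medskip\noindent
\emph{Step 3: no transversal intersections.} Suppose that $\Sigma_1$ and $\Sigma_2$ meet transversally somewhere in $\mathcal O$. Among such points, choose $x_1$ lying on the smallest number of the $\Sigma_i$. Then every $\Sigma_i$ through $x_1$ contains $\Sigma_1\cap\Sigma_2$ near $x_1$, so their tangent hyperplanes at $x_1$ share an $(N-2)$-plane.

Since $\X_\Omega$ is locally constant off $\Gamma$, the sets $r^{-1}(\Omega-x_1)$ converge to a union $\Omega_0\times\R^{N-2}$ of wedges bounded by these hyperplanes. By \eqref{blowup} and Step 1, the corresponding solution equals $a_*$ on all the hyperplanes at time $1$. This solution depends on two space variables only, which contradicts Proposition \ref{p:cross}.

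\medskip\noindent
\emph{Step 4: no tangential intersections.} Suppose that $j\ge2$. By Step 3 the $\Sigma_i$ are all tangent at $x_0$, so they are not hyperplanes. Write them as graphs over the common tangent hyperplane. The Hessian at $x_0$ of the $i$-th graph is $\pm R^{-1}\Pi_i$, where $\Pi_i$ is an orthogonal projection of rank $l$, and this Hessian determines $\Sigma_i$.

If two of the signs agreed, the difference of the two Hessians would be nonzero with trace zero, hence indefinite. By rescaling and the implicit function theorem, the two graphs would meet transversally at points arbitrarily near $x_0$, contrary to Step 3. So $j=2$ and the signs are opposite. The region between the two graphs has density zero at $x_0$, and $\X_\Omega$ jumps across each graph where they are apart. Hence $\Omega$ has density $0$ or $1$ at $x_0$. By \eqref{blowup}, $a_n$ tends to $0$ or $1$, contradicting Step 1.
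\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
For each set in the list, the isometries preserving the set act transitively on its boundary. So the boundary is stationary, by uniqueness.

Conversely, let $\partial\Omega$ be stationary. By Theorem \ref{th:local} with $G=\R^N$, it is a locally finite disjoint union of congruent model hypersurfaces. If it is a single hyperplane, we have (i). Otherwise, let $Q$ be the open slab between two consecutive hyperplanes, or the open ball or solid cylinder bounded by one component. The latter cannot contain a congruent copy of its own boundary. So in every case $\X_\Omega$ is a.e.\ constant in $Q$.

Let $S$ be an isometry with $S(Q)=Q$. Then $u$ and $u\circ S$ have the same initial values in $Q$ and agree on $\partial Q\times(0,T)$. By comparison they agree in $Q\times(0,T)$. For small $t$ both are positive and analytic in $x$, so they agree in $\R^N$. Letting $t\to0^+$, we find that $S(\Omega)=\Omega$ up to a null set.

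If $Q$ is a ball or a solid cylinder, it follows that every component of $\partial\Omega$ is concentric or coaxial with $\partial Q$. Being congruent to $\partial Q$, it equals $\partial Q$, and we have (ii) with $l\ge2$. If $Q$ is a slab, then $\Omega$ is symmetric about the middle hyperplane of each layer of finite width. With exactly two hyperplanes this is (ii) with $l=1$. With three or more, the reflections belonging to two adjacent layers generate the periodic pattern (iii).
\end{proof}

\end{document}
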